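\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-thinness of totally real manifolds]{Non-thinness of $C^1$ totally
real manifolds by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edigarian and Wiegerinck showed that a maximal totally real manifold of class
$C^1$, with a pluripolar set removed, is not thin at any point of the manifold.
We give a short proof that needs no attached analytic discs. It compares a
plurisubharmonic function with an explicit barrier, by applying the sub-mean
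value inequality on one circle. Their version of Shcherbina's theorem for
compact planar sets follows.
\end{abstract}

\maketitle

\section{Introduction}

A set $P\subset\CC^n$ is {\em pluripolar} if some plurisubharmonic function
$U\not\equiv-\infty$ on $\CC^n$ equals $-\infty$ on $P$. By Josefson's theorem
\cite{Jos}, asking for such functions only locally gives the same sets. A real
submanifold of $\CC^n$ is {\em maximal totally real} if its dimension is $n$
and none of its tangent spaces contains a complex line.

A.~Sadullaev \cite{Sad} (for class $C^3$) and B.~Coupet \cite{Cou} (for class
$C^2$) showed that such a manifold has only a small part in common with a
pluripolar set.

\begin{theorem}\label{thm:SC}
On a maximal totally real submanifold of $\CC^n$ of class $C^2$, every
pluripolar subset is a null set.
\end{theorem}

For manifolds of class $C^1$, A.~Edigarian and J.~Wiegerinck obtained a
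counterpart in terms of thinness. Call $L\subset\CC^n$ {\em thin} at $z_0$ if
there are a neighborhood $W$ of $z_0$, a plurisubharmonic function $v$ on $W$
and a real number $c$ such that
\begin{equation}\label{eq:thin}
v\le c\quad\text{on }(L\cap W)\setminus\{z_0\},\qquad v(z_0)>c.
\end{equation}
The definition in \cite{EW} uses the normalization $v<0$, $c=-1$,
$v(z_0)>-\frac14$, so a set that is thin in that sense is thin in ours. The
purpose of this note is to give a simple proof of their main result.

\begin{theorem}[Edigarian--Wiegerinck \cite{EW}]\label{thm:main}
Suppose that $M$ is a maximal totally real submanifold of $\CC^n$ of class
$C^1$, that $z_0\in M$, and that $P\subset\CC^n$ is pluripolar. Then
$M\setminus P$ is not thin at $z_0$.
\end{theorem}

The proof in \cite{EW} uses the method of E.~Bishop \cite{Bis} and S.~Pinchuk
\cite{Pin}, in which a family of analytic discs is attached to $M$ along an
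arc. This requires solving a nonlinear singular integral equation and
controlling how the solution depends on parameters; for $C^1$ data this is done
by a theorem of Coupet \cite{Cou} in Sobolev spaces. Attached discs also
underlie the later work of Sadullaev and A.~Zeriahi \cite{SZ1}, who replaced
$P$ by any null set when $M$ is of class $C^2$, and that of A.~Sukhov
\cite{Suk} on smooth almost complex manifolds.

Here we write $M$ locally as a graph $y=h(x)$, where $z=x+iy$, and consider
the function $|y-h(x)|^{1/2}$. Each point off $M$ is the center of a circle, in
a complex line, on which the mean of this function is smaller than its value
at the center. The radius is comparable to the distance to $M$, and for this
reason it is enough that $h$ have a small Lipschitz constant. The maximum
principle then gives a H\"older bound for plurisubharmonic functions near $M$
(Lemma~\ref{lem:barrier}), and the pluripolar set is removed in the usual way.

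Comparison with a barrier is a classical technique; for barriers and H\"older
decay in linear potential theory see A.~Ancona \cite{Anc}. Averages over affine
discs were used by S.~Bu and W.~Schachermayer \cite{BS} to describe
plurisubharmonic envelopes. Bounds resembling Lemma~\ref{lem:barrier} are known
for the pluricomplex Green function. Sadullaev and Zeriahi \cite{SZ2} proved its
Lipschitz continuity for compact generic manifolds of class $C^2$, and
L.~Bialas-Ciez and R.~Pierzcha\l a \cite{BP} recently proved its H\"older
continuity for compact sets satisfying Markov's inequality, by means of
H\"ormander's extension theorem. Our proof uses none of these results.

Theorem~\ref{thm:main} arose from the study of pluripolar graphs. For
$E\subset\CC$ and $f:E\to\CC$ write $\Gamma_f(E)=\{(z,f(z)):z\in E\}$.
N.~Shcherbina \cite{Shc} proved the following conjecture of T.~Nishino.

\begin{theorem}\label{thm:Shch}
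A continuous function on a planar domain whose graph is pluripolar in $\CC^2$
is holomorphic.
\end{theorem}

T.~Edlund \cite{Edl} studied graphs of $C^2$ functions over compact sets, and
Theorem~\ref{thm:main} yields a result of this kind for $C^1$ functions. For a
compact set $X\subset\CC$, let $R(X)$ consist of the uniform limits on $X$ of
functions holomorphic near $X$.

\begin{theorem}[Edigarian--Wiegerinck \cite{EW}]\label{thm:graph}
Suppose that $f\in C^1(\CC)$, that $K\subset\CC$ is compact, and that
$\Gamma_f(K)$ is pluripolar. Let $S$ be the set of points of $K$ at which
$\CC\setminus K$ is thin. Then $\partial f/\partial\bar z$ vanishes on
$\overline S$, and $f\in R(\overline S)$.
\end{theorem}

Section~\ref{sec:fine} translates this statement into the language of the fine
topology. Theorems~\ref{thm:main} and~\ref{thm:graph} are proved in
Section~\ref{sec:proof}, which can be read on its own.

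\section{Thin sets and finely holomorphic functions}\label{sec:fine}

The {\em fine topology} of $\CC$ is the topology generated by the subharmonic
functions. By H.~Cartan's criterion, a set containing $z$ is a fine
neighborhood of $z$ exactly when its complement is thin at $z$. Thus the set
$S$ in Theorem~\ref{thm:graph} is the fine interior of $K$.

A function on a finely open set $D$ is {\em finely holomorphic} if each point
of $D$ has a compact fine neighborhood $X\subset D$ such that the restriction
of the function to $X$ belongs to $R(X)$; see B.~Fuglede \cite{Fug}. As
observed in \cite{EW}, Theorem~\ref{thm:graph} gives a criterion for this.

\begin{corollary}
Let $D\subset\CC$ be finely open and let $f:D\to\CC$ have a pluripolar graph.
Suppose that each point of $D$ has a compact fine neighborhood $K\subset D$ on
which $f$ agrees with a function in $C^1(\CC)$. Then $f$ is finely holomorphic.
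\end{corollary}

\begin{proof}
Given a point and such a $K$, let $S$ be the fine interior of $K$. Then
$\overline S\subset K$ is a compact fine neighborhood of the point, and
$f\in R(\overline S)$ by Theorem~\ref{thm:graph}.
\end{proof}

For the converse, which does not depend on Theorem~\ref{thm:main}, see
\cite{EEW} and \cite{Fug}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:graph}}\label{sec:proof}

We use only two properties of plurisubharmonic functions beyond their
definition: they satisfy the sub-mean value inequality on balls, and on a
domain they are finite almost everywhere unless they are identically $-\infty$
(see \cite[Chapter~2]{Kli}). Norms are Euclidean, and
$B=\{z\in\CC^n:|z|\le2\}$.

The square root is strictly concave, so the mean of $\sqrt{1+\sin\theta}$ over
a period is less than~$1$. We may therefore fix $\eps>0$ such that
\begin{equation}\label{eq:q}
q:=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\eps+\sin\theta}\,d\theta<1.
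\end{equation}
Put $A=1/(1-q)$, and note that $A>1$.

\begin{lemma}\label{lem:barrier}
Let $h:\{x\in\RR^n:|x|\le2\}\to\RR^n$ be $\eps$-Lipschitz. For $z=x+iy\in B$ put
\[
d(z)=|y-h(x)|,\qquad \psi(z)=|z|+A\sqrt{d(z)}.
\]
Let $u$ be plurisubharmonic near $B$, with $u\le1$ on $B$ and $u\le0$ on
$\{z\in B:d(z)=0\}$. Then $u\le\psi$ on $B$.
\end{lemma}

\begin{proof}
Otherwise the upper semicontinuous function $u-\psi$ attains a maximum $m>0$
on $B$, at a point $p=x+iy$. Put $a=y-h(x)\in\RR^n$ and $\delta=|a|=d(p)$.
Since $0\le\psi(p)<u(p)\le1$, we have $|p|<1$ and $\delta<1$. Since $u(p)>0$,
we also have $\delta>0$.

The disc $\{p+\lambda a:\lambda\in\CC,\ |\lambda|\le1\}$ thus lies in $B$. At
its boundary points
\[
p_\theta=p+e^{i\theta}a=(x+a\cos\theta)+i(y+a\sin\theta)
\]
we have $|p_\theta|\le|p|+\delta$ and
\[
d(p_\theta)=\bigl|(1+\sin\theta)a+h(x)-h(x+a\cos\theta)\bigr|
\le(1+\sin\theta+\eps)\,\delta.
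\]
Using \eqref{eq:q}, the identity $Aq=A-1$ and $0<\delta<1$, we get
\[
\frac1{2\pi}\int_0^{2\pi}\psi(p_\theta)\,d\theta
\le|p|+\delta+Aq\sqrt\delta=\psi(p)+\delta-\sqrt\delta<\psi(p).
\]
As $u\le m+\psi$ on $B$, the sub-mean value inequality now gives
\[
u(p)\le\frac1{2\pi}\int_0^{2\pi}u(p_\theta)\,d\theta<m+\psi(p)=u(p),
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:thin} holds with $L=M\setminus P$. Since $M$ is maximal
totally real, a real basis of $T_{z_0}M$ is a complex basis of $\CC^n$. After
a complex affine change of coordinates we therefore have $z_0=0$ and
$T_0M=\RR^n$. Near the origin $M$ is then a graph $y=h(x)$, with $h$ of class
$C^1$, $h(0)=0$ and $Dh(0)=0$.

The dilation $z\mapsto z/r$ replaces $h(x)$ by $h(rx)/r$, whose derivative is
$Dh(rx)$. Taking $r$ small, we may assume that $B\subset W$ and that $h$ is
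$\eps$-Lipschitz on $\{|x|\le2\}$, with graph contained in $M$. Replacing $v$
by a small positive multiple of $v-c$, we get
\[
v\le1\ \text{ on }B,\qquad
v\le0\ \text{ on }(M\cap B)\setminus(P\cup\{0\}),\qquad v(0)>0.
\]

Take a plurisubharmonic function $U\not\equiv-\infty$ on $\CC^n$ with
$U=-\infty$ on $P$. Adding $\log|z|$ and a constant, we arrange that
$U(0)=-\infty$ and $U\le0$ on $B$. For every $t>0$ the function $u=v+tU$
satisfies the hypotheses of Lemma~\ref{lem:barrier}, so $v+tU\le\psi$ on $B$.
Letting $t\to0$ gives $v\le\psi$ wherever $U$ is finite, hence almost
everywhere in $B$. By the sub-mean value inequality on balls,
\[
v(0)\le\max_{|z|\le\rho}\psi(z)\qquad(0<\rho<2).
\]
As $\rho\to0$, the right-hand side tends to $\psi(0)=0$. This contradicts
$v(0)>0$.
\end{proof}

The passage to graphs is the same as in \cite{EW}.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Put $g=\partial f/\partial\bar z$ and suppose that $g(z_0)\ne0$ for some
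$z_0\in S$. Choose an open disc $\Delta$ about $z_0$ on which $g$ has no
zeros. The tangent planes of $M=\Gamma_f(\Delta)$ are graphs of real linear
maps that are not complex linear, so $M$ is maximal totally real. Let $v$ be a
subharmonic function as in \eqref{eq:thin} for the set $\CC\setminus K$ at
$z_0$. The plurisubharmonic function $(z,w)\mapsto v(z)$ then shows that
$M\setminus\Gamma_f(K)=\Gamma_f(\Delta\setminus K)$ is thin at $(z_0,f(z_0))$,
contrary to Theorem~\ref{thm:main}. Hence $g=0$ on $S$, and by continuity on
$\overline S$.

For the last assertion, multiply $f$ by a smooth cutoff equal to $1$ near $K$,
so that $f$ has compact support. Since $g=0$ on $\overline S$, it is a uniform
limit of continuous functions $g_j$ that are supported in a fixed disc and
vanish near $\overline S$. The Cauchy transforms
\[
f_j(z)=\frac1\pi\int_{\CC}\frac{g_j(\xi+i\eta)}{z-(\xi+i\eta)}\,d\xi\,d\eta
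\]
are holomorphic near $\overline S$, and by the Cauchy--Pompeiu formula they
converge uniformly to $f$.
\end{proof}

\section{An example}

In the proof of Theorem~\ref{thm:main}, differentiability served only to make
$h$ $\eps$-Lipschitz. The conclusion therefore holds at every point of the graph
of any $\eps$-Lipschitz map from an open subset of $\RR^n$ to $\RR^n$. When
$n\ge2$, some bound on the Lipschitz constant is necessary.

\begin{example}
The map $h(x)=(-x_2,x_1,0,\dots,0)$ on $\RR^n$ is $1$-Lipschitz. On its graph
$M$ we have $z_1=x_1-ix_2$ and $z_2=x_2+ix_1=iz_1$, so $\log|z_2-iz_1|=-\infty$
on $M$. Thus $M$ is pluripolar, and with $P=M$ the set $M\setminus P$ is empty,
hence thin everywhere.
\end{example}

\end{document}
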